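\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}[1]{\mathbf{1}_{#1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nikishin systems on star-like sets: Ratio asymptotics for touching, unbounded and finite-gap supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple orthogonal polynomials of a Nikishin system of $p$ measures on stars with $p+1$ rays satisfy $zQ_n=Q_{n+1}+a_nQ_{n-p}$. L\'opez-Garc\'ia and L\'opez Lagomasino proved that $Q_{n+1}/Q_n$ and $a_n$ have limits with period $p(p+1)$ under Rakhmanov's condition, when the stars are bounded and consecutive stars are disjoint. We prove this when the stars may meet at the origin, all but the first may be unbounded, and there may be infinitely many isolated mass points. The limit of $a_n$ is the difference of a $p$-periodic and a $(p+1)$-periodic sequence, and we find its minimal period. For supports with finitely many gaps, we describe all limit points through divisors on a real torus. Both results follow from a reflectionless property, which needs only that each measure have an absolutely continuous part. Finally, we show that for $p\ge2$ Rakhmanov's condition cannot be weakened to membership in the Nevai class.
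\smallskip

\textbf{Keywords:} Multiple orthogonal polynomial, Nikishin system, ratio asymptotics, Denisov--Rakhmanov theorem, Nevai class.\smallskip

\textbf{MSC 2020:} Primary 42C05, 30E10; Secondary 47B39.
\end{abstract}

\tableofcontents

\section{Introduction}

Rakhmanov's theorem \cite{Rak} gives ratio asymptotics for the orthogonal polynomials of a measure whose density is positive almost everywhere on the interval that supports it. Denisov \cite{Den} allowed mass points outside the interval. Remling \cite{Rem} proved that the right limits of a Jacobi matrix are reflectionless on its absolutely continuous spectrum, and deduced a finite-gap version of the theorem. For Nikishin systems on compact intervals of the real line, consecutive ones being disjoint, Rakhmanov's theorem was extended by Aptekarev, L\'opez Lagomasino and Rocha \cite{ALR}, and Denisov's by L\'opez Garc\'ia and L\'opez Lagomasino \cite{LL0}. Normality for touching and unbounded intervals was proved in \cite{FL}.

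Nikishin systems on stars lead to the recurrence
\begin{equation}\label{rec}
zQ_n(z)=Q_{n+1}(z)+a_nQ_{n-p}(z),\qquad n\ge p.
\end{equation}
The direct problem, where the hypotheses concern $a_n$, is studied in \cite{AKS,DL} and recently in \cite{LV}. The inverse problem was treated for $p=2$ in \cite{Lop}, and the algebraic theory for all $p$ is in \cite{LM}. The closest results to ours are those of L\'opez-Garc\'ia and L\'opez Lagomasino. In \cite[Theorem 3.2, Corollary 3.3]{LL1} they proved ratio asymptotics with period $p(p+1)$, and in \cite{LL2} they expressed the limits through conformal maps of a surface of genus zero. In both papers each measure is carried by one compact interval on each ray, its density is positive a.e.\ there, and consecutive stars are disjoint. For $p\ge2$ this excludes every system for which $a_n$ converges, because the stars must then meet at the origin and, apart from the first, be unbounded (Corollary~\ref{cor}).

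Here we prove the analogues of the theorems of Denisov and Remling for these systems, without assuming that the stars are disjoint or that those after the first are bounded. We do not obtain a necessary and sufficient condition on the measures. We do prove that the natural candidate, that each measure belong to the Nevai class, is not sufficient.

The proof in \cite{LL1} needs varying weights whose zeros stay away from the interval of orthogonality, and this fails when the stars touch. We keep the zero counting of \cite{ALR,LM,LL1}, but then study limit points of the ratios, in the spirit of \cite{Rem}. The reflectionless property comes from a Cauchy--Schwarz comparison with Bernstein--Szeg\H{o} approximations, a device that goes back to proofs of Rakhmanov's theorem such as \cite{MNT}. The estimate behind it follows the proof of Markov's theorem for multipoint Pad\'e approximants \cite{GL}.

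Section~\ref{s:pre} contains the definitions and Section~\ref{s:main} the results. Sections~\ref{s:sign} and \ref{s:est} establish sign properties and an estimate for the functions of the second kind. The asymptotic results are proved in Section~\ref{s:ratio}, and the counterexample is built in Section~\ref{s:nevai}.

\section{Preliminaries}\label{s:pre}

\subsection{Nikishin systems and multiple orthogonal polynomials}

Fix $p\ge1$ and put $L_k=(-1)^k[0,\infty)$. For $0\le k\le p-1$ let $\sigma_k$ be a positive, rotationally invariant measure on $\{z:z^{p+1}\in L_k\}$, finite on bounded sets. Let $\sigma_k^*$ be its image under $z\mapsto z^{p+1}$. Define positive measures by
\[
\mu_{k,k}=\sigma_k^*,\qquad d\mu_{k,j}(\tau)=\Big(\int\frac{|\tau|}{|\tau|+|t|}\,d\mu_{k+1,j}(t)\Big)d\sigma_k^*(\tau),\quad k<j\le p-1,
\]
where the kernel is $0$ for $\tau=0$.

\begin{definition}
The system is \emph{admissible} if $\sigma_0$ has compact support, the measures $\mu_{0,j}$ are finite, and every $\sigma_k^*$ has a nonzero absolutely continuous part.
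\end{definition}

The finiteness is automatic if the $\sigma_k$ are finite. Systems are assumed admissible unless we say otherwise. Write $n=d(p+1)+\ell$ with $0\le\ell\le p$, and put
\[
e_j=\I{j<\ell},\qquad \kappa_j=\Big\lfloor\frac{d+\ell-j-1}{p}\Big\rfloor,\qquad M_j=\kappa_j+1-e_j,\qquad Z_k=\sum_{j=k}^{p-1}M_j.
\]
Then $M_j\ge0$, $Z_0=d$, $Z_p=0$ and $\kappa_0\ge\dots\ge\kappa_{p-1}\ge\kappa_0-1$. We write $\kappa_j(n)$, etc., when necessary. Define $\alpha=\alpha(n)\in\{0,\dots,p\}$ and $\beta=\beta(n)\in\{1,\dots,p\}$ by
\[
\alpha\equiv n+1 \pmod{p+1},\qquad \beta\equiv n+1\pmod p .
\]
A polynomial $f$ satisfies $(O_n)$ if
\[
\int f(\tau)\,\tau^s\,d\mu_{0,j}(\tau)=0,\qquad e_j\le s\le\kappa_j,\quad 0\le j\le p-1 .
\]
We show below that exactly one monic polynomial $\Q_n$ of degree $d$ satisfies $(O_n)$, and we set $Q_n(z)=z^\ell\Q_n(z^{p+1})$. In the setting of \cite[Section 2]{LL1}, $(O_n)$ is multiple orthogonality with respect to the Nikishin system $\mathcal N(\sigma_0,\dots,\sigma_{p-1})$, written in the variable $\tau=z^{p+1}$. So the $Q_n$ are the polynomials of that paper.

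\subsection{Counting zeros}

Let $\lambda_k$ be the image of $\sigma_k^*$ under $\tau\mapsto|\tau|$, and let $\Omega=\C\setminus(-\infty,0]$. The \emph{chain} of a polynomial $f$ is
\[
f_0=f,\qquad f_{k+1}(z)=\int\frac{xf_k(x)}{x+z}\,d\lambda_k(x),\qquad z\in\Omega,\quad 0\le k\le p-1,
\]
with $f_{k+1}(0):=f_{k+1}(0+)$. If $(\omega_k)$ is the chain of $1$, then $\int\omega_k\,d\lambda_k$ is the mass of $\mu_{0,k}$, and $|f_k|\le C_f\,\omega_k$ on $\supp\lambda_k$. So chains are well defined, and Fubini's theorem gives
\begin{equation}\label{fub}
\int f\,d\mu_{0,k}=\int f_k\,d\lambda_k .
\end{equation}
Since $\omega_k(x)\ge c/(1+x)$, we also have $\int d\lambda_k/(1+x)<\infty$.

In this section the absolutely continuous parts are used only through the fact that $\supp\lambda_k$ has an accumulation point in $(0,\infty)$. By this fact and Stieltjes inversion, $f\not\equiv0$ implies $f_k\not\equiv0$.

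\begin{lemma}\label{count}
Let $f\not\equiv0$ be a real polynomial satisfying $(O_n)$, and let $0\le k\le p-1$.
\begin{itemize}
\item[1)] For $0\le s\le\kappa_k$ we have $x^sf_k\in L^1(\lambda_k)$ and $(x^sf)_{k+1}(z)=(-1)^{(k+1)s}z^sf_{k+1}(z)$. Moreover $\int x^sf_k\,d\lambda_k=0$ for $e_k\le s\le\kappa_k$.
\item[2)] Let $\kappa_k\ge0$, and let $V$ be a real polynomial without zeros in $[0,\infty)$ such that $f_{k+1}(z)/V(-z)$ is analytic in $\Omega$. Then
\begin{equation}\label{orth}
\int x^{e_k}f_k(x)\frac{q(x)}{V(x)}\,d\lambda_k(x)=0,\qquad \deg q<M_k+\deg V .
\end{equation}
\item[3)] $f_k$ has at least $Z_k$ sign changes in $(0,\infty)$. If $\kappa_{p-1}\ge0$, then for $0\le j\le p$ the function $f_j$ has at most $Z_j+\deg f-d$ zeros in $\Omega$, counting multiplicities.
\end{itemize}
\end{lemma}

\begin{proof}
1) By induction, $(x^sf)_k=(-1)^{ks}x^sf_k$ for $0\le s\le\kappa_k$. This gives the integrability and, by \eqref{fub}, the orthogonality. The formula for $k+1$ follows because $x(x^s-(-z)^s)/(x+z)$ is a combination of $x,\dots,x^s$.

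2) By 1),
\begin{equation}\label{alt}
f_{k+1}(z)=(-z)^{1-e_k}\int\frac{x^{e_k}f_k(x)}{x+z}\,d\lambda_k(x).
\end{equation}
Expand $q/V$ in partial fractions. The polynomial part contributes zero by 1), and the other terms contribute zero by \eqref{alt}.

3) By \eqref{orth}, $f_k$ has at least $M_k+\deg V$ sign changes, since otherwise some $q$ would give the integrand constant sign. Descending induction on $k$ proves the first claim, which is trivial when $\kappa_k<0$. In the same way, a conjugation-symmetric set of $m$ zeros of $f_j$ forces $m+d-Z_j$ zeros of $f$.
\end{proof}

Thus every nonzero solution of the $d$ conditions $(O_n)$ has degree at least $d$, so $\Q_n$ exists and is unique. For $n\ge p$ put
\[
U=\begin{cases}\Q_n,&\ell<p,\\ x\Q_n,&\ell=p,\end{cases}\qquad \widetilde U=\Q_{n+1}.
\]
Directly from the definitions,
\begin{equation}\label{kap}
\kappa_j(n+1)=\kappa_j(n-p)+\I{j=\beta-1},\qquad \kappa_j(n)=\kappa_j(n-p)+\I{\ell=p}.
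\end{equation}
Hence $U$ and $\widetilde U$ both satisfy $(O_{n-p})$, and both are monic of degree $Z_0(n-p)+1$. Therefore $U-\widetilde U=a_n\Q_{n-p}$ for a real number $a_n$, which is \eqref{rec}. From now on $n$ is so large that $\kappa_{p-1}(n-p)\ge1$.

\subsection{Functions of the second kind}

Let $(f_k)$ be the chain of $\Q_n$. Define
\[
\psi_{n,k}(\tau)=(-1)^kf_k((-1)^k\tau),\qquad \Psi_{n,k}(z)=z^{\ell-k}\psi_{n,k}(z^{p+1}),\qquad 0\le k\le p.
\]
By \eqref{alt} these are the functions of the second kind of \cite{LL1}, and $\Psi_{n,0}=Q_n$. By Lemma~\ref{count}, $f_k$ has exactly $Z_k$ zeros in $\Omega$, all simple and positive. Let $P_{n,k}$ be the monic polynomial whose zeros are the corresponding zeros of $\psi_{n,k}$.

The chain of $x\Q_n$ is $((-1)^kzf_k)$. Hence the $\Psi_{n,k}$ satisfy \eqref{rec}, and
\[
\frac{\Psi_{n+1,k}(z)}{\Psi_{n,k}(z)}=zR_{n,k}(z^{p+1}),\qquad\text{where}\quad R_{n,k}((-1)^kz)=r_{n,k}(z):=\frac{\widetilde U_k(z)}{U_k(z)} .
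\]
In these terms the recurrence reads
\begin{equation}\label{ric}
\tau\,(1-R_{n,k})\,R_{n-1,k}\cdots R_{n-p,k}=a_n .
\end{equation}

\subsection{The Denisov--Rakhmanov condition and the Riemann surface}

\begin{definition}
The system satisfies condition (R) if, for each $k$, there is a finite union $E_k\subset L_k$ of nondegenerate closed intervals such that:
\begin{itemize}
\item[a)] $(\sigma_k^*)'>0$ a.e.\ on $E_k$, and all other points of $\supp\sigma_k^*$ are isolated;
\item[b)] $0\in\supp\sigma_k^*$ only if $0\in E_k$, and $\supp\sigma_k^*$ is unbounded only if $E_k$ is.
\end{itemize}
A \emph{gap} is a bounded component of some $\R\setminus E_k$.
\end{definition}

Put $E_{-1}=E_p=\emptyset$, and let $\RS_k$, $0\le k\le p$, be a copy of $\C\setminus(E_{k-1}\cup E_k)$. Glue $\RS_k$ to $\RS_{k+1}$ crosswise along $E_k$ and fill in the punctures. This gives a compact Riemann surface $\RS$ with a projection $\tau$ of degree $p+1$. Let $0^{(k)}$ and $\infty^{(k)}$ be the points of the $k$th sheet over $0$ and $\infty$. We have $0^{(k)}=0^{(k+1)}$ exactly when $0\in E_k$, and $\infty^{(k)}=\infty^{(k+1)}$ exactly when $E_k$ is unbounded. By the Riemann--Hurwitz formula, the genus $g$ equals the number of gaps.

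Complex conjugation on the sheets fixes $g+1$ ovals. Each gap of $E_k$ gives a \emph{gap oval}, made of its two copies on $\RS_k$ and $\RS_{k+1}$. The remaining \emph{main oval} passes in cyclic order through
\begin{equation}\label{order}
\infty^{(0)},\ 0^{(0)},\ 0^{(1)},\dots,\ 0^{(p)},\ \infty^{(p)},\dots,\ \infty^{(1)} .
\end{equation}
The ovals split $\RS$ into two halves. The half $\RS^+$ contains the half-plane $(-1)^k\Im\tau>0$ of each $\RS_k$.

If $g=0$, let $w:\RS\to\overline\C$ be the conformal map with $w=\tau+O(1/\tau)$ at $\infty^{(0)}$, and let $w_k$ be its branch on $\RS_k$. Put $A_k=w(0^{(k)})$ and $B_l=w(\infty^{(l)})$. By \eqref{order},
\begin{equation}\label{unif}
A_0\le\dots\le A_p<B_p\le\dots\le B_1,\qquad \tau=\frac{\prod_{k=0}^p(w-A_k)}{\prod_{l=1}^p(w-B_l)} .
\end{equation}

\section{Main results}\label{s:main}

All limits of functions are uniform on compact subsets of the indicated regions. We put $\sigma_{-1}=\sigma_p=0$.

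\begin{theorem}\label{main}
Let an admissible system satisfy {\rm(R)}, and suppose each $E_k$ is an interval. Let $n\to\infty$ in a fixed residue class modulo $p(p+1)$, so that $\alpha$ and $\beta$ are fixed. Then
\[
\lim a_n=B_\beta-A_\alpha,
\]
and for $0\le k\le p$,
\[
\lim\frac{\Psi_{n+1,k}(z)}{\Psi_{n,k}(z)}=z\,\frac{w_k(z^{p+1})-B_\beta}{w_k(z^{p+1})-A_\alpha},\qquad z\in\C\setminus(\supp\sigma_{k-1}\cup\supp\sigma_k\cup\{0\}).
\]
If $k\le p-1$ and $E_k$ is bounded, then $P_{n+1,k}/P_{n,k}$ converges in $\C\setminus\supp\sigma_k^*$, with the limit described by \eqref{Plim}.
\end{theorem}

The case $k=0$ is the ratio asymptotics of $Q_n$. When $\supp\sigma_k^*=E_k$ is compact and $E_k\cap E_{k+1}=\emptyset$ for all $k$, we recover \cite[Theorem 3.2]{LL1}, and the limits are those of \cite[Theorems 1.1 and 1.2]{LL2} written in the coordinate $w$.

\begin{corollary}\label{cor}
Let an admissible system satisfy {\rm(R)}.
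\begin{itemize}
\item[1)] If $g=0$, the minimal period of the sequence $B_{\beta(n)}-A_{\alpha(n)}$ is $T_1T_2$. Here $T_1=1$ if all the $E_k$ contain $0$, and $T_1=p+1$ otherwise. Likewise $T_2=1$ if $E_1,\dots,E_{p-1}$ are all unbounded, and $T_2=p$ otherwise.
\item[2)] With no assumption on $g$, the sequence $(a_n)$ converges if and only if $E_0=[0,b]$ for some $b$ and $E_k=L_k$ for $1\le k\le p-1$. The limit is then $p^pb/(p+1)^{p+1}$.
\end{itemize}
\end{corollary}

Let $\mathcal T$ be the $g$-dimensional torus of divisors that consist of one point on each gap oval.

\begin{theorem}\label{gap}
Let an admissible system satisfy {\rm(R)}. Every sequence $n\to\infty$ with $n\equiv\rho\pmod{p(p+1)}$ has a subsequence along which the following holds. There are $\mathcal D_j\in\mathcal T$ and meromorphic functions $R^{(j)}$ on $\RS$, $j\in\mathbb Z$, with
\[
\operatorname{div}R^{(j)}=\infty^{(\beta(\rho+j))}-0^{(\alpha(\rho+j))}+\mathcal D_{j+1}-\mathcal D_j,\qquad R^{(j)}(\infty^{(0)})=1,
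\]
such that $R_{n+j,k}$ tends to the $k$th branch $R_k^{(j)}$ in $\C\setminus\R$, and $a_{n+j}\to\lim_{\tau\to\infty}\tau\big(1-R_0^{(j)}(\tau)\big)$.
\end{theorem}

The divisors in $\mathcal T$ are nonspecial, because a real holomorphic differential has an even number of zeros on each oval and only $2g-2$ zeros in all. So $\mathcal D_0$ determines every $\mathcal D_j$, and under the Abel map the step $\mathcal D_j\mapsto\mathcal D_{j+p(p+1)}$ is a fixed translation.

The next result does not assume (R).

\begin{theorem}\label{refl}
For every admissible system, $0<\liminf a_n\le\limsup a_n<\infty$. Every sequence $n\to\infty$ has a subsequence along which $R_{n,k}\to R_k$ in $\C\setminus\R$ for $0\le k\le p$. The limits satisfy $(-1)^k\Im R_k>0$ in the upper half-plane, and for $k\le p-1$,
\[
R_{k+1}(\tau+i0)=\overline{R_k(\tau+i0)}\qquad\text{for a.e.\ $\tau$ with }(\sigma_k^*)'(\tau)>0 .
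\]
\end{theorem}

A measure belongs to the \emph{Nevai class} if its Jacobi coefficients converge. For ordinary orthogonal polynomials, this is equivalent to ratio asymptotics.

\begin{theorem}\label{nevai}
Let $p\ge2$, and let $\Delta_k\subset L_k$ be nondegenerate compact intervals with $\Delta_k\cap\Delta_{k+1}=\emptyset$. Let $\sigma_k^*$ be Lebesgue measure on $\Delta_k$ for $k\ge1$. There is a measure $\sigma_0^*$ in the Nevai class, with support $\Delta_0$, such that for every $T\ge1$ at least one of the sequences $(a_{mT+\rho})_m$, $0\le\rho<T$, diverges.
\end{theorem}

\section{Signs and interlacing}\label{s:sign}

Let $(f_k)$ be the chain of $\Q_n$, and let $P_k$ be the monic polynomial with the $Z_k$ positive zeros of $f_k$. Put $W_k(x)=(-1)^{Z_k}P_k(-x)$, which is positive on $[0,\infty)$, and put $W_{-1}=1$. Starting from $h_0=1$, define
\[
d\nu_k=\frac{x^{e_k}h_k\,d\lambda_k}{W_{k-1}W_{k+1}},\qquad h_{k+1}(z)=z^{1-e_k}\int\frac{P_k^2\,d\nu_k}{x+z},\qquad \varepsilon_k=(-1)^{\kappa_0+\dots+\kappa_{k-1}}.
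\]
The following representations are known in the disjoint case \cite{LM}.

\begin{lemma}\label{rep}
We have $f_k=\varepsilon_kP_kh_k/W_{k-1}$ for $0\le k\le p$. For $k\le p-1$, $\deg\Pi\le Z_k$ and $z\notin[0,\infty)$,
\begin{equation}\label{Pi}
\Pi(z)f_{k+1}(-z)=\varepsilon_kz^{1-e_k}W_{k+1}(z)\int\frac{P_k\Pi\,d\nu_k}{x-z}.
\end{equation}
\end{lemma}

\begin{proof}
Assume the formula for $f_k$. Apply \eqref{orth} with $V=W_{k+1}$ and
\[
\frac{q(x)}{V(x)}=\frac{1}{x-z}\Big(\frac{\Pi(x)}{V(x)}-\frac{\Pi(z)}{V(z)}\Big).
\]
Together with \eqref{alt} this gives \eqref{Pi}, and all the integrals converge by Lemma~\ref{count}. Now take $\Pi=P_k$ and replace $z$ by $-z$. Since $1-e_k+Z_k+Z_{k+1}\equiv\kappa_k\pmod2$, we obtain the formula for $f_{k+1}$.
\end{proof}

By \eqref{orth}, $P_k$ is an orthogonal polynomial for the positive measure $\nu_k$. So its zeros lie in the convex hull of $\supp\lambda_k$. We also record
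\begin{equation}\label{prod}
f_k(z)f_{k+1}(-z)=z^{1-e_k}\,\frac{W_{k+1}(z)h_k(z)}{W_{k-1}(z)}\int\frac{P_k^2\,d\nu_k}{x-z}.
\end{equation}

\begin{lemma}\label{signs}
The sign of $r_{n,k}(x)$ is $(-1)^{\I{k\ge\beta}}$ for large $x$ and $(-1)^{\I{k\ge\alpha}}$ for small $x>0$. Moreover $r_{n,p}<0$ on $(0,\infty)$, and $a_n>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rep} and \eqref{kap}, for large $x$ the sign of $U_k(x)$ is $\varepsilon_k(n-p)$, and that of $\widetilde U_k(x)$ is $(-1)^{\I{k\ge\beta}}\varepsilon_k(n-p)$. By \eqref{kap} again,
\[
Z_k(n+1)-Z_k(n)=\I{k<\beta}-\I{k<\alpha},
\]
which gives the sign near $0$. The functions $U_p$ and $\widetilde U_p$ have no zeros in $\Omega$, so $r_{n,p}<0$ on $(0,\infty)$. Finally, $U_p-\widetilde U_p=a_n(\Q_{n-p})_p$, and both $U_p-\widetilde U_p$ and $(\Q_{n-p})_p$ have the sign $\varepsilon_p(n-p)$.
\end{proof}

A \emph{Herglotz function} is an analytic map of the upper half-plane $\C^+$ into itself, extended to $\C^-$ by symmetry. We use the following standard facts. These functions form a normal family, whose limits are Herglotz functions or constants in $\R\cup\{\infty\}$. If the limit is finite, the representing measures converge vaguely, and the convergence extends across any open interval on which all these measures vanish.

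For fixed $k\le p-1$ we write
\begin{gather*}
u=U_k,\quad \tilde u=\widetilde U_k,\quad v(z)=U_{k+1}(-z)=\int\frac{xu(x)\,d\lambda_k(x)}{x-z},\quad \tilde v(z)=\widetilde U_{k+1}(-z),\\
r_n=\frac{\tilde u}{u}=r_{n,k},\qquad s_n(z)=\frac{\tilde v(z)}{v(z)}=r_{n,k+1}(-z),\qquad D=u\tilde v-\tilde uv .
\end{gather*}

\begin{lemma}\label{herg}
Each $r_{n,k}$ is a Herglotz function. The functions $u,\tilde u$ have no common zero in $\Omega$. The function $D$ is analytic in $\Omega$ and positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
Here $Z_k$ and $e=e_k$ refer to the index $n-p$. Let $F$ be a nontrivial real combination of $U$ and $\widetilde U$. Then $F\not\equiv0$, because $a_n\ne0$. By Lemma~\ref{count}, $F_k$ has at least $Z_k$ sign changes and at most $Z_k+1$ zeros in $\Omega$. So all these zeros are real and simple; compare \cite[Corollary 5.4]{LL1}. It follows that $\Im r_{n,k}$ has a constant sign $\varsigma_k$ in $\C^+$, and that $u\tilde u'-\tilde uu'$ is nonzero and has the sign $\varsigma_k$ on $(0,\infty)$. Since $r_{n,0}=1-a_n/z+\cdots$ at infinity, $\varsigma_0=1$.

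The formula
\[
D(z)=\int x\,\frac{u(z)\tilde u(x)-\tilde u(z)u(x)}{x-z}\,d\lambda_k(x)
\]
shows that $D$ is analytic in $\Omega$. Fix $x_0>0$ and take $F=u(x_0)\widetilde U-\tilde u(x_0)U$. Then $F_k(x_0)=0$, and $F_k'(x_0)$ has the sign $\varsigma_k$. Let $\Pi$ be the monic polynomial with the other positive zeros of $F_k$, so that $\deg\Pi\le Z_k$. Let $V$ be of degree $Z_{k+1}$, positive on $[0,\infty)$, and such that $F_{k+1}(z)/V(-z)$ is analytic in $\Omega$. Put $c=\Pi(x_0)/V(x_0)$. Taking $q=(\Pi-cV)/(x-x_0)$ in \eqref{orth}, we get
\[
\int x^e\frac{F_k(x)}{x-x_0}\frac{\Pi(x)}{V(x)}\,d\lambda_k=c\int\frac{x^eF_k(x)}{x-x_0}\,d\lambda_k=c\,x_0^{e-1}D(x_0).
\]
The first integrand has the constant sign of $cF_k'(x_0)$. Hence $D(x_0)$ has the sign $\varsigma_k$.

Finally, $\Im(\tilde v\bar v)(x+i0)=-\pi x\lambda_k'(x)D(x)$ for a.e.\ $x>0$. Since $\lambda_k'>0$ on a set of positive measure, $\Im s_n$ has the sign $-\varsigma_k$ in $\C^+$. That is, $\varsigma_{k+1}=\varsigma_k$.
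\end{proof}

\section{An estimate for the functions of the second kind}\label{s:est}

Let $I\subset(0,\infty)$ be a compact interval. A sequence of functions $F_n$, analytic in $\C^+$, is \emph{negligible} if for every such $I$,
\[
|F_n(z)|\le C_I\,y^{-6}\quad\text{and}\quad F_n(z)\to0,\qquad z\in I+iy,\quad 0<y\le1 .
\]
In that case $F_n(\cdot+i0)\to0$ as distributions on $(0,\infty)$. Indeed, the boundary value acts on a test function $\varphi$ through an integral over $y=1$ and the area integral of $F_n\,y^6\varphi^{(7)}$ (see the proof of \cite[Theorem 3.1.11]{Hor}), so dominated convergence applies.

\begin{lemma}\label{decay}
Let $0\le k\le p-1$, and let $(f_j)$ be the chain of $\Q_n$. The sequence $f_{k+1}(-z)/f_k(z)$ is negligible. Every open interval in $(0,\infty)$ that meets $\supp\lambda_k$ contains a zero of $f_k$ for all large $n$.
\end{lemma}

\begin{proof}
On an interval free of zeros of $f_k$, the boundary value of the quotient has imaginary part $\pi x\,d\lambda_k$. So the first claim implies the second. We prove the first by induction on $k$.

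Let $z\in I+iy$ with $0<y\le1$, and put $W=W_{k-1}W_{k+1}$ and $J(z)=\int P_k^2\,d\nu_k/(x-z)$. The numbers $x-z$, $x\ge0$, lie in a sector of opening $\pi-\arg z$. Hence $\int P_k^2\,d\nu_k/|x-z|\le C|J(z)|/y$. By \eqref{Pi},
\[
\frac{J(z)}{P_k(z)}=\frac1{\Pi(z)}\int\frac{P_k\Pi\,d\nu_k}{x-z}
\]
for every real $\Pi\not\equiv0$ of degree at most $Z_k$ with real zeros. Also $f_{k+1}(-z)/f_k(z)=z^{1-e_k}WJ/(P_k^2h_k)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{markov}
\Big|\frac{f_{k+1}(-z)}{f_k(z)}\Big|\le\frac{C}{y^2}\,\frac{|W(z)|}{|\Pi(z)|^2}\int\frac{\Pi(x)^2}{W(x)}\,\frac{x^{e_k}h_k(x)}{|h_k(z)|}\,d\lambda_k(x).
\end{equation}
The definition of $h_k$ gives $h_k(x)\le C(x+1/x)|h_k(z)|$, with $C$ independent of $n$.

To choose $\Pi$, let $V(x)=\prod_{i=1}^{2m}(x+t_i)$ with all $t_i>0$. Put $\zeta=\sqrt{-z}$, $\Re\zeta>0$, and
\[
H(\zeta)=\prod_i(\sqrt{t_i}+\zeta),\qquad \Pi_V(z)=\frac{H(\zeta)+H(-\zeta)}2,\qquad b=\frac{H(-\zeta)}{H(\zeta)}.
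\]
Then $\Pi_V$ is a real polynomial of degree $m$ with positive zeros, $\Pi_V^2\le V$ on $[0,\infty)$, and $V/\Pi_V^2=4b/(1+b)^2$. If $N\ge1$ of the $t_i$ lie in a fixed compact subset of $(0,\infty)$, then $|b|\le(1-cy)^N$. Hence
\begin{equation}\label{cheb}
|V(z)|/|\Pi_V(z)|^2\le Cy^{-2}(1-cy)^N .
\end{equation}

For $k=0$, take $V=(1+x)W$ or $V=(1+x)^2W$, whichever has even degree. Take $\Pi=\Pi_VT$, where $T$ is the Chebyshev polynomial of degree $m'=\lfloor d/2\rfloor-1$ for an interval containing $\supp\lambda_0$, with sup norm $1$ there. Since $\deg W\le d$, we have $\deg\Pi\le d$. As $|T(z)|\ge cm'y$, the right side of \eqref{markov} is at most $Cy^{-6}(m')^{-2}$.

Let $k\ge1$. Fix a compact interval $I_0\subset(0,\infty)$ whose interior contains infinitely many points of $\supp\lambda_{k-1}$. By the induction hypothesis, the number of zeros of $P_{k-1}$ in $I_0$ tends to infinity. Obtain $V$ of even degree by deleting from $W$ five or six factors $x+t$ with $t\in I_0$, and take $\Pi=x\Pi_V$. Since $\deg W=2Z_k+M_{k-1}-M_k\le2Z_k+1$, we have $\deg\Pi\le Z_k$. Moreover $\Pi^2/W\le Cx^2(1+x)^{-5}$ on $[0,\infty)$. So the integral in \eqref{markov} is at most $C\int d\lambda_k/(1+x)<\infty$, and \eqref{cheb} applies with $N\to\infty$.
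\end{proof}

\section{Ratio asymptotics}\label{s:ratio}

\subsection{Proof of Theorem \ref{refl}}

Pass to a subsequence along which every $r_{n,k}$ converges, possibly to a constant in $\R\cup\{\infty\}$. Fix $k\le p-1$, and let $r=\lim r_n$ and $s=\lim s_n$.

Let $\zeta=t-i\eta$ with $t\in\R$ and $\eta>0$. On $(0,\infty)$ define the positive function $q_n=|\tilde u-\zeta u|^2/(\eta D)$. We first prove that
\begin{equation}\label{BS}
\frac{dx}{q_n(x)}\longrightarrow\pi x\,d\lambda_k(x)\qquad\text{vaguely on }(0,\infty).
\end{equation}
By Lemma~\ref{decay} and the bound $|r_n-\zeta|\ge\eta$ in $\C^+$, the sequence
\[
F_n=\frac{\tilde v-\zeta v}{\tilde u-\zeta u}=\frac{r_n}{r_n-\zeta}\,\frac{\tilde v}{\tilde u}-\frac{\zeta}{r_n-\zeta}\,\frac vu
\]
is negligible. Near a given compact interval write $v=um+v^0$ and $\tilde v=\tilde um+\tilde v^0$. Here $m(z)=\int x\,d\lambda_k/(x-z)$, the integral being taken over a slightly larger interval, and $v^0,\tilde v^0$ are real analytic. Then $D=u\tilde v^0-\tilde uv^0$ and $F_n=m+(\tilde v^0-\zeta v^0)/(\tilde u-\zeta u)$. Hence $\Im F_n(x+i0)=\pi x\,d\lambda_k-dx/q_n$, which proves \eqref{BS}.

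Suppose that $r$ and $s$ are not the same constant in $\R\cup\{\infty\}$. Rotating $(u,\tilde u)$ and $(v,\tilde v)$ by one fixed angle preserves $D$, permutes the functions $q_n$ as $\zeta$ varies, and applies one automorphism of $\C^+$ to $r_n$ and $s_n$. So we may assume that $r$ and $s$ are finite. Consider
\[
G_n^\zeta=\frac{(\tilde u-tu)(\tilde v-tv)+\eta^2uv}{\eta D}
=\frac1\eta\Big(\frac1{r_n-t}-\frac1{s_n-t}\Big)^{-1}+\frac{\eta}{s_n-r_n}.
\]
The second expression shows that $G_n^\zeta$ is a Herglotz function. The first shows that its measure on $(0,\infty)$ is $q_n\,x\,d\lambda_k$. Since $s-r$ has no zeros in $\C^+$, these functions converge to
\[
G^\zeta=\frac{(r-t)(s-t)+\eta^2}{\eta(s-r)} .
\]
Let $\Lambda$ be the measure of $G^\zeta$. For continuous $\varphi\ge0$ with compact support in $(0,\infty)$, the Cauchy--Schwarz inequality and \eqref{BS} give
\[
\Big(\int\varphi\sqrt{x\lambda_k'}\,dx\Big)^2\le\int\varphi\,q_n\,x\,d\lambda_k\int\frac{\varphi\,dx}{q_n}\longrightarrow\pi\int\varphi\,d\Lambda\int\varphi\,x\,d\lambda_k .
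\]
By Lebesgue differentiation, $\Im G^\zeta(x+i0)=\pi\Lambda'(x)\ge1$ for a.e.\ $x$ with $\lambda_k'(x)>0$. Using rational $t,\eta$ and continuity, at almost every such $x$ this holds for all $\zeta$.

At such a point let $r,s$ denote the boundary values, which we may assume finite and distinct. Put $a=\Im r\ge0$ and $b=-\Im s\ge0$. The inequality reads
\[
a|s-t|^2+b|r-t|^2+(a+b)\eta^2\ge\eta|s-r|^2,\qquad t\in\R,\ \eta>0 .
\]
In particular $a+b>0$. Choosing $t=(a\Re s+b\Re r)/(a+b)$ and $\eta=|s-r|^2/(2a+2b)$, we obtain
\[
4ab\ge|s-r|^2=(\Re s-\Re r)^2+(a+b)^2 .
\]
Thus $s=\bar r$ and $a>0$.

Applying this for each $k$, we see that either the assertions about the $R_k$ hold, or all the $r_{n,k}$ tend to one constant $c\in\R\cup\{\infty\}$. We exclude the second case. Let $\supp\lambda_0\subset[0,b_0]$. The Herglotz function $r_{n,0}$ has its zeros and poles in $[0,b_0]$ and equals $1$ at infinity. So $0<r_{n,0}<1$ on $(b_0,\infty)$ and $r_{n,0}>1$ on $(-\infty,0)$. Also $r_{n,p}<0$ on $(0,\infty)$. By Montel's theorem the convergence extends across these three intervals. Hence $c$ lies on each of the closed arcs $[0,1]$, $[1,\infty]$ and $[\infty,0]$ of the circle $\R\cup\{\infty\}$, which is impossible.

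Finally, $r_{n,0}$ omits negative values in $\overline\C\setminus[0,b_0]$, so it converges there. Its limit is a Herglotz function equal to $1$ at infinity. Therefore
\begin{equation}\label{alim}
a_n\to\lim_{\tau\to\infty}\tau(1-R_0(\tau))\in(0,\infty)
\end{equation}
along the subsequence. This gives the bounds on $a_n$. \qed

\subsection{The limiting functions on the real line}

Assume (R), and keep the subsequence and the notation above. Put $E=(-1)^kE_k$. The component of $(0,\infty)\setminus E$ adjacent to $0$, if there is one, is called \emph{inner}. The unbounded component, if there is one, is called \emph{outer}. The Herglotz functions
\[
G_n=\frac{uv}{D}=\frac1{s_n-r_n},\qquad \widetilde G_n=\frac{\tilde u\tilde v}{D}=\Big(\frac1{r_n}-\frac1{s_n}\Big)^{-1}
\]
converge to Herglotz functions $G$ and $\widetilde G$.

\begin{lemma}\label{real}
\begin{itemize}
\item[1)] $G$ and $\widetilde G$ are analytic, real and strictly increasing on each component of $(0,\infty)\setminus E$. They are positive on the inner component and negative on the outer one.
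\item[2)] On $(0,\infty)\setminus E$, the functions $r$ and $s$ are meromorphic and have no common zero or pole. Their poles are the zeros of $G$, and their zeros are the zeros of $\widetilde G$.
\item[3)] $r_n\to r$ and $s_n\to s$ uniformly near each $x_0\in(0,\infty)\setminus\supp\lambda_k$ with $G(x_0)\ne0$.
\item[4)] Across the interior of $E$, the functions $r$ and $s$ are analytic continuations of each other.
\end{itemize}
\end{lemma}

\begin{proof}
1) On $(0,\infty)$ the measure of $G_n$ is $u^2x\,d\lambda_k/D$. So off $E$ the only possible singularities of $G$ are simple poles at isolated mass points $x_0$. By Lemma~\ref{decay}, $u$ has a zero that tends to $x_0$. The function $(z-x_0)G_n(z)$ vanishes at that zero and converges uniformly near $x_0$. Hence $G$ has no pole at $x_0$.

By \eqref{prod} and $D>0$, the function $G_n$ is positive on $(0,\min\supp\lambda_k)$ and negative on $(\max\supp\lambda_k,\infty)$. By (R) these intervals are nonempty whenever the inner or outer component, respectively, exists. The signs of $G$ now follow from its monotonicity. The same argument applies to $\widetilde G$.

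2) The Herglotz functions $r$ and $-s$ have sum $-1/G$, while $-1/r$ and $1/s$ have sum $-1/\widetilde G$. The measure of each summand is dominated by that of the sum. A common zero would be a pole of $G$, and a common pole would be a pole of $\widetilde G$.

3) For large $n$, $G_n$ is analytic and zero-free near $x_0$. So the measures of $r_n$ and $-s_n$ vanish there.

4) By Theorem~\ref{refl}, the bounded harmonic function $\arg(r-s)$ equals $\pi/2$ a.e.\ on $E$. Hence $i(r-s)$ continues across the interior of $E$ by Schwarz reflection. The measures of $r$ and $-s$ are therefore absolutely continuous there, and by Theorem~\ref{refl} they have the same density. So $r+s$ also continues by Schwarz reflection. Adding and subtracting the two continuations gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}

By a diagonal argument, we may assume that $R_{n+j,k}$ converges for all $j$ and $k$. Consider first $j=0$.

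By Lemma~\ref{real}, the $R_k$ are the branches of a function $R$ that is meromorphic on $\RS$ outside the branch points and the points over $0$ and $\infty$. It has finitely many poles, its imaginary part is positive on $\RS^+$, and it is negative on the other half. Each excluded point lies on an oval. In a suitable local coordinate $t$ centered there, $R$ is analytic in a punctured disk and $\Im R\cdot\Im t\ge0$. Such a singularity is removable or a simple pole. Hence $R$ is meromorphic on $\RS$. Its zeros and poles are simple and lie on the ovals, and it maps each oval onto $\R\cup\{\infty\}$ as a covering.

At a finite nonzero endpoint of $E$, a pole of $R$ forces $G\to0$, and a zero of $R$ forces $\widetilde G\to0$. Since $G$ and $\widetilde G$ are strictly increasing, Lemma~\ref{real} shows that $R$ has at most one pole and one zero on each gap oval. Being a covering, it has exactly one of each.

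The points \eqref{order} divide the main oval into open arcs, some of which may be absent. By Lemmas~\ref{signs} and \ref{real}, $R$ has no zero or pole on these arcs, and its signs are as follows.
\begin{center}
\begin{tabular}{lll}
arc & projection & sign of $R$\\ \hline
$\infty^{(0)}$ to $0^{(0)}$ & negative half-line & $+$\\
$0^{(k)}$ to $0^{(k+1)}$ & inner component for $E_k$ & $(-1)^{\I{k\ge\alpha}}$\\
$0^{(p)}$ to $\infty^{(p)}$ & $L_p$ & $-$\\
$\infty^{(k+1)}$ to $\infty^{(k)}$ & outer component for $E_k$ & $(-1)^{\I{k\ge\beta}}$
\end{tabular}
\end{center}
The sign changes only at $0^{(\alpha)}$ and $\infty^{(\beta)}$, so these are the only zeros or poles on the main oval. In the direction \eqref{order}, $R$ increases from $R(\infty^{(0)})=1$. Hence $0^{(\alpha)}$ is the pole and $\infty^{(\beta)}$ is the zero.

The same holds for each limit $R^{(j)}$. Let $\mathcal D_j\in\mathcal T$ be its poles on the gap ovals. It remains to show that on each gap oval the zero of $R^{(j)}$ is the pole of $R^{(j+1)}$. We may take $j=0$.

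The quotient $G_{n+1}/\widetilde G_n$ is positive on $(0,\infty)$. So the two strictly increasing limits have the same sign throughout the gap. Therefore the zero and the pole lie over the same point $x_0$ of the closed gap. If $x_0$ is an endpoint, we are done.

Otherwise take a small circle around $x_0$. Let $N_n$ and $N_n'$ be the number of zeros minus the number of poles inside it of $f_k(z)$ and $f_{k+1}(-z)$, respectively, for the chain of $\Q_n$. Put $c=1$ if $x_0$ is a mass point of $\lambda_k$, and $c=0$ if not. For all large indices $m$ we have $N_m\ge c$ by Lemma~\ref{decay}, and $N_m'\ge-c$ because there is at most one pole. By Lemma~\ref{real} and the argument principle applied to $G_{n+1}$,
\[
N_{n+1}+N_{n+1}'=1 .
\]
Suppose the zero of $R^{(0)}$ is on sheet $k$. Then $N_{n+1}=N_n+1\ge c+1$, so $N_{n+1}'=-c$ and $N_{n+2}'-N_{n+1}'\ge0$. Thus the pole of $R^{(1)}$ is not on sheet $k+1$, and it must be on sheet $k$. The other case is symmetric. The statement about $a_{n+j}$ is \eqref{alim}. \qed

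\subsection{Proof of Theorem \ref{main}}

If $g=0$, the only function with the properties in Theorem~\ref{gap} is
\[
R=\frac{w-B_\beta}{w-A_\alpha}.
\]
So $R_{n,k}$ converges along the whole residue class, and \eqref{alim} gives $a_n\to B_\beta-A_\alpha$. By parts 1) and 3) of Lemma~\ref{real}, the convergence extends to the stated region.

For the last assertion, put $\pi\xi_n(x)=\arg r_{n,k}(x+i0)\in[0,\pi]$. As $x>0$ decreases, $\xi_n$ rises by $1$ at each zero of $\tilde u$ and falls by $1$ at each zero of $u$. Beyond all these zeros it equals $\I{k\ge\beta}$. Hence
\begin{equation}\label{Plim}
\frac{P_{n+1,k}(\tau)}{P_{n,k}(\tau)}=\tau^{\I{k<\beta}-\I{k<\alpha}}\exp\int_0^\infty\frac{\xi_n(x)-\I{k\ge\beta}}{x-(-1)^k\tau}\,dx,\qquad\tau\notin L_k .
\end{equation}
The integrand vanishes for $x>\max\supp\lambda_k$. The Herglotz functions $\log r_{n,k}$ converge, so $\xi_n$ tends weak-$*$ in $L^\infty$ to $\xi=\pi^{-1}\arg r(\cdot+i0)$. Thus \eqref{Plim} converges to the same expression with $\xi$ in place of $\xi_n$. The zeros of the two polynomials interlace, so their quotient is, up to sign, a Herglotz function. These zeros eventually avoid each compact set disjoint from $\supp\sigma_k^*$, so the convergence extends to $\C\setminus\supp\sigma_k^*$. \qed

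\subsection{Proof of Corollary \ref{cor}}

1) Let $T$ be a period. The sequence $A_{\alpha(n+T)}-A_{\alpha(n)}=B_{\beta(n+T)}-B_{\beta(n)}$ has periods $p+1$ and $p$ and mean zero, so it vanishes. By the monotonicity in \eqref{unif}, $A_{\alpha(n)}$ is constant or has minimal period $p+1$. It is constant exactly when all the $E_k$ contain $0$. The same argument applies to $B_{\beta(n)}$.

2) For the stated supports, \eqref{unif} becomes $\tau=(w-A)^{p+1}/(w-B)^p$. Its finite nonzero critical value is $b=(p+1)^{p+1}(B-A)/p^p$, and Theorem~\ref{main} applies.

Conversely, let $a_n\to a$. Then $a>0$ by Theorem~\ref{refl}. Let $R^*=(w-B)/(w-A)$ be the function just considered, with $B-A=a$. By \eqref{ric}, each Laurent coefficient of $R_{n,0}$ at infinity is a fixed polynomial in finitely many of $a_n,a_{n-1},\dots$. Since $R^*$ satisfies \eqref{ric} with constant coefficient $a$, every limit $R$ has $R_0=R_0^*$. Now $E_k$ is the closure of the subset of $L_k$ where $R_k$ has nonreal boundary values, and continuation across $E_k$ determines $R_{k+1}$. By induction on $k$, the two surfaces have the same slits. \qed

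\section{The Nevai class: proof of Theorem \ref{nevai}}\label{s:nevai}

We perturb $\sigma_0^*$ at sparse scales by oscillating factors. Each factor resonates with the varying weight $1/P_{n,1}$ on all of $\Delta_0$, but with an ordinary orthogonal polynomial at no more than one point.

\subsection{The perturbation}

Parametrize $\Delta_0$ by $x=x_0+h\cos\theta$ with $h>0$, and put $\zeta=e^{i\theta}$. Up to normalization, measures on $\Delta_0$ with infinite support correspond to symmetric measures on the unit circle, and hence to sequences of Verblunsky coefficients $\gamma_m\in(-1,1)$. We use three facts from \cite{Sim}:
\begin{itemize}
\item Weak convergence of the measures is termwise convergence of the $\gamma_m$.
\item Finitely supported sequences correspond to the measures $d\theta/|q|^2$, where $q$ is a real polynomial with no zeros in the closed disk.
\item If $\gamma_m\to0$, the measure has support $\Delta_0$ and belongs to the Nevai class.
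\end{itemize}
Section~\ref{s:pre} applies to any $\sigma_0^*$ with support $\Delta_0$. For fixed $n$, the quantities $a_n$, $R_{n,k}$ and $P_{n,1}$ depend continuously on it, since $(O_n)$ is a nonsingular linear system.

Fix such a $q$ and put $\epsilon=1/2$. Let $n=N(p+1)$, where $N$ is a large multiple of $p$. Let $W$ be a monic polynomial with $Z_1(n)=N(p-1)/p$ zeros, all in $\Delta_1$. On $\Delta_0$, $W$ is a constant multiple of $|\prod_i(1+c_i\zeta)|^2$, where the $c_i$ lie in a fixed compact subset of $(0,1)$. Put
\[
\phi=q\prod_i(1+c_i\zeta),\qquad b=\zeta^{2N}\frac{\phi(1/\zeta)}{\phi(\zeta)},\qquad \mathcal B=\zeta b,\qquad \varpi=\frac{1-\epsilon^2}{|q|^2|1-\epsilon\mathcal B|^2}.
\]
Here $b$ is a Blaschke product that vanishes at $0$ to order at least $N-\deg q$, and
\[
|q|^2\varpi=\sum_{j\in\mathbb Z}\epsilon^{|j|}\mathcal B^j .
\]

\begin{lemma}\label{chirp}
For fixed $q$, $\ \sup_m|\gamma_m(\varpi)-\gamma_m(|q|^{-2})|\to0$ as $N\to\infty$, uniformly in $W$.
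\end{lemma}

\begin{proof}
Since $\varpi\to|q|^{-2}$ weakly, it suffices to show that $\gamma_{m-1}(\varpi)\to0$ along any sequence with $N,m\to\infty$. Write $\mathcal B=e^{i\Theta}$. Then
\[
\Theta'=2N-Z_1(n)+\sum_i\frac{1-c_i^2}{1+c_i^2+2c_i\cos\theta}+O(1).
\]
Passing to a subsequence, we may assume that $m/N\to\mu\in[0,\infty]$ and $\Theta'/N\to\vartheta$ in $C^1$. The function $\vartheta$ is positive, even, and strictly increasing on $[0,\pi]$. Put $X=\{\vartheta<\mu\}$. For fixed $H\in L^2$ and $j\ge1$, the following Fourier coefficients tend to $0$ in $\ell^2$:
\begin{itemize}
\item[a)] those of $H\I{X}\mathcal B$ with index outside $[1,m-1]$;
\item[b)] those of $H\mathcal B^{-j}$ and of $H\I{X^c}\mathcal B^{j}$ with index in $[1,m]$.
\end{itemize}
Indeed, the set $\{\vartheta=\mu\}$ is finite, so by density we may assume that $H$ is smooth and vanishes near it. One integration by parts then bounds each listed coefficient of index $\nu$ by $C/(N+|\nu|)$.

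Let $O$ be the outer function with $|O|^2=(1-\epsilon^2)^{-1}$ on $X$ and $|O|=1$ elsewhere. Put $F=qO(1-\epsilon\I{X}\mathcal B)$. Then
\[
\varpi F=\frac1{\overline{qO}}\Big(1+\sum_{j\ge1}\epsilon^j\mathcal B^{-j}+\I{X^c}\sum_{j\ge1}\epsilon^j\mathcal B^j\Big).
\]
Let $F^\circ$ be the projection of $F$ onto the polynomials of degree less than $m$. By a), $\|F-F^\circ\|_2\to0$ and $F^\circ(0)\to q(0)O(0)\ne0$. By b), the coefficients of $\varpi F^\circ$ with index in $[1,m]$ tend to $0$ in $\ell^2$.

Let $\Phi_m^*$ be the reversed monic orthogonal polynomial for $\varpi$. It satisfies $\Phi_m^*(0)=1$ and is orthogonal to $\zeta,\dots,\zeta^m$. The polynomial $Y=F^\circ-F^\circ(0)\Phi_m^*$ lies in the span of these powers, so
\[
\int|Y|^2\varpi\,d\theta=\int F^\circ\,\overline Y\varpi\,d\theta=o(\|Y\|_2).
\]
As $\varpi$ is uniformly bounded above and below, $\|Y\|_2\to0$. The coefficient of $\zeta^m$ in $Y$ is $F^\circ(0)\gamma_{m-1}(\varpi)$, and the claim follows.
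\end{proof}

Take $\sigma_0^*$ corresponding to $\varpi\,d\theta$. The map $W\mapsto P_{n,1}$ is a continuous self-map of the simplex of ordered $Z_1(n)$-tuples in $\Delta_1$. By Brouwer's theorem we can choose $W$ with $P_{n,1}=W$. We call the resulting system \emph{resonant} at $n$.

Fix a closed disk $K\subset\C^+$. Let $R_k^\Delta$ be the limit of $R_{n,k}$ that Theorem~\ref{main} gives for the intervals $\Delta_k$ and $n\equiv0\pmod{p(p+1)}$. Put
\[
\delta_n=\max_{k=0,1}\max_K|R_{n,k}-R_k^\Delta| .
\]

\begin{lemma}\label{res}
There are $\delta>0$ and $N_0$, independent of $q$, such that $\delta_n>\delta$ for every system resonant at $n$ with $N-\deg q\ge N_0$.
\end{lemma}

\begin{proof}
Here $\ell=0$, and $\Q_n$ is the orthogonal polynomial of degree $N$ for $\nu_0=\lambda_0/W$. This measure is a multiple of $|\phi|^{-2}\sum_j\epsilon^{|j|}\mathcal B^j\,d\theta$.

For $|\nu|<N$, the function $\zeta^{N+\nu}\phi^{-1}\mathcal B^j$ has mean zero for every $j\in\mathbb Z$. For $j\ge0$ it is analytic in the disk and vanishes at $0$. For $j<0$ it equals $\zeta^{\nu-N-1}\phi(1/\zeta)^{-1}\mathcal B^{j+1}$, which is analytic outside the disk and vanishes at infinity. Hence $\Q_n$ is a multiple of $\zeta^N\phi(1/\zeta)+\zeta^{-N}\phi(\zeta)$. It follows that $\Q_n^2\,d\nu_0$ is a multiple of
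\[
(1+\Re b)\sum_j\epsilon^{|j|}\zeta^jb^j\,d\theta .
\]
As $N-\deg q\to\infty$, this tends weakly to $(1+\epsilon\cos\theta)\,d\theta$. Let $J_n(z)$ be the integral of $1/(x-z)$ against $\Q_n^2\,d\nu_0$, normalized to have mass $1$. Then $J_n\to J$, where $\Re J(x+i0)=\epsilon/h\ne0$ inside $\Delta_0$.

Suppose that $\delta_n\to0$ along a sequence of such systems. By Vitali's theorem, at level $k=0$ we have $G_n\to G=1/(R_1^\Delta-R_0^\Delta)$, whose boundary values are purely imaginary inside $\Delta_0$. By \eqref{prod} and Lemma~\ref{herg}, $G_n/J_n$ is analytic in $\Omega$ and positive on $(0,\infty)$. As a quotient of Herglotz functions, it has argument in $(-\pi,\pi)$. So it converges in $\Omega$, and its limit $G/J$ is positive on $(0,\infty)$. This forces $\Re J(x+i0)=0$ inside $\Delta_0$, a contradiction.
\end{proof}

\subsection{The construction}

Put $a^{(m)}=B_{\beta(m)}-A_{\alpha(m)}$. We construct finitely supported sequences $\gamma^{(i)}$, starting from $\gamma^{(0)}=0$.

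Theorem~\ref{main} applies to $\gamma^{(i-1)}$. So there is a multiple $n_i'\ge i$ of $p(p+1)$ with
\begin{equation}\label{good}
\delta_{n_i'}<1/i,\qquad |a_m-a^{(m)}|<1/i\quad\text{for } n_i'\le m\le n_i'+i .
\end{equation}
Choose $t_i>0$, with $t_1\le1/2$ and $t_i\le t_{i-1}/2$, so that \eqref{good} and all the strict inequalities secured earlier survive any change of $\gamma^{(i-1)}$ by at most $t_i$ in the sup norm. By Lemmas~\ref{chirp} and \ref{res}, for some large $n_i\ge i$ the resonant system built from $\gamma^{(i-1)}$ has Verblunsky coefficients within $t_i/2$ of $\gamma^{(i-1)}$ and satisfies
\begin{equation}\label{bad}
\delta_{n_i}>\delta .
\end{equation}
Truncate its Verblunsky sequence beyond the support of $\gamma^{(i-1)}$, and so far out that \eqref{bad} persists. This defines $\gamma^{(i)}$.

The $\gamma^{(i)}$ converge uniformly to a sequence that tends to $0$. The corresponding measure $\sigma_0^*$ has support $\Delta_0$, belongs to the Nevai class, and satisfies \eqref{good} and \eqref{bad} for all $i$.

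Suppose that $(a_n)$ has limits along all residue classes modulo some $T$. Then \eqref{good} gives $a_n-a^{(n)}\to0$. By \eqref{unif}, the limiting periodic recurrence has $p+1$ solutions with consecutive ratios $z(w_j-B_{\beta(n)})/(w_j-A_{\alpha(n)})$, $0\le j\le p$. Their multipliers over $p(p+1)$ steps are
\[
Y_j=\prod_{l=1}^p\big(w_j(\tau)-B_l\big),\qquad \tau=z^{p+1}.
\]
These have distinct moduli for $\tau$ in a dense subset of $K$. Otherwise some quotient $Y_i/Y_j$, $i\ne j$, would be constant, and by analytic continuation we could take $i=0$. But at infinity $Y_0$ has a pole and the other $Y_j$ vanish.

We now use Poincar\'e's theorem for systems \cite{MN}. It states that if $\mathbf x_{m+1}=\mathbf M_m\mathbf x_m$, the vectors $\mathbf x_m$ are nonzero, and $\mathbf M_m$ tends to a matrix whose eigenvalues have distinct moduli, then the direction of $\mathbf x_m$ tends to that of an eigenvector. Apply it to $(\Psi_{n,k},\dots,\Psi_{n-p,k})$ with $n=mp(p+1)$. The eigenvectors have nonzero entries, so $R_{n,k}(\tau)$ converges for $\tau$ in a dense subset of $K$. For $k=0,1$, the limit is $R_k^\Delta(\tau)$ by \eqref{good}.

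The functions $(-1)^kR_{n,k}$ have nonnegative imaginary part in $\C^+$, being limits of those for the $\gamma^{(i)}$. Vitali's theorem therefore gives $\delta_n\to0$ along the multiples of $p(p+1)$. This contradicts \eqref{bad}. \qed

\end{document}
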